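# Three greedy walks find a diameter-optimal shortcut of a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilò showed that, for an $n$-vertex tree embedded in a metric space, an edge whose addition minimizes the diameter can be found in $O(n\log n)$ time and $O(n)$ space. We give a short, self-contained proof of this theorem, which also improves the time to $O(n)$. The algorithm is a staircase walk used in three ways. As a corollary, the problem with arbitrary edge costs can be solved in $O(n^2)$ time and $O(n)$ space.

## 1. Introduction

Let $T$ be a tree with $n\ge2$ vertices, positive edge lengths and distance function $d$. An oracle gives a cost $c(u,v)=c(v,u)\ge0$ for any two distinct vertices. Let $T+uv$ be the multigraph obtained by adding a *shortcut* $uv$ of length $c(u,v)$. We want a shortcut attaining
$$D^*=\min_{u\ne v}\operatorname{diam}(T+uv).$$
Oracle queries, additions, subtractions and comparisons take constant time.

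Following Bilò [1], call $c$ a *graph-metric* if
$$c(u,v)\le c(u,z)+d(z,v)\qquad\text{for all distinct }u,v,z.\tag{1}$$
This holds whenever $T$ is embedded in a metric space, that is, whenever $c$ is a metric that agrees with the edge lengths.

### Previous results

In the metric case, Große, Gudmundsson, Knauer, Smid and Stehn [5] obtained $O(n\log^3n)$ time for paths and $O(n^2\log n)$ time for trees. Wang [7] obtained $O(n\log n)$ time for paths. Bilò's main theorem [1] gives $O(n\log n)$ time and $O(n)$ space for trees with graph-metric costs. He also gave a $(1+\varepsilon)$-approximation for the metric case in $O(n+\varepsilon^{-1}\log\varepsilon^{-1})$ time.

For arbitrary costs, Oh and Ahn [6] gave an $O(n^2\log^3n)$ algorithm and an $\Omega(n^2)$ lower bound. Bilò achieved $O(n^2)$ time with $O(n^2)$ space, reduced to $O(n\log n)$ space in the journal version of [1]. Wang and Zhao [8] achieved $O(n^2\log n)$ time with $O(n)$ space. To my knowledge these are the best known bounds; see also the summary in [2].

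### What is new

**Theorem 1.** *If $c$ is a graph-metric, then $D^*$ and an optimal shortcut can be computed deterministically in $O(n)$ time and space.*

**Theorem 2.** *For arbitrary costs, they can be computed deterministically in $O(n^2)$ time and $O(n)$ space.*

These theorems imply all three results of [1]. They also answer the two questions posed in its 2018 version: $o(n\log n)$ time in the metric case, and quadratic time with truly subquadratic space in general.

The main contribution is the proof. The earlier $O(n\log n)$ algorithms first develop a procedure that decides whether $D^*\le\lambda$, and then search for the right $\lambda$. Wang uses range minima and sorted-matrix searching. Bilò uses two weighted-median searches and an upper-envelope data structure. We need no decision procedure, sorting, selection or binary search, and no data structure beyond arrays and a stack. The only outside fact we use is that a longest path of a tree can be found in linear time.

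### Ideas taken from earlier work

The restriction to a longest path, and the splitting of the diameter into four terms $U,S,E,C$, come from [5] and [1]. We reprove both, in a form where the splitting is an algebraic identity. Treating $C$ through the length of the cycle follows [7, 1]. Dominated vertices are removed with a stack in [8].

Lemma 3 is a min–max form of the folklore staircase search, and of the rule "advance a forbidden coordinate" of Chase and Garg [3]. Moving a shortcut while balancing competing terms also appears in the continuous problem [4]. Theorem 2 combines Bilò's cost closure with the idea in [8] of fixing one endpoint at a time.

## 2. Two elementary facts

A *box* is a product of finitely many nonempty finite integer intervals. Give each coordinate a direction, up or down. To *advance* a coordinate is to move it one step in its direction. Write $z\preceq y$ if $y$ is obtained from $z$ by zero or more advances.

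Suppose that each coordinate $e$ has a function $g_e$ from the box to $\mathbb R\cup\{-\infty\}$ such that

> $(\ast)$ advancing a coordinate other than $e$ never decreases $g_e$.

Put $G=\max_e g_e$. The *greedy walk* starts at the $\preceq$-least point. It repeatedly advances a coordinate whose function is currently largest, breaking ties arbitrarily, until it leaves the box. The number of points it visits is at most the sum of the sizes of the intervals.

**Lemma 3.** *For every point $y$ of the box, the greedy walk visits a point $z\preceq y$ with $G(z)\le G(y)$.*

*Proof.* Let $z$ be the last visited point with $z\preceq y$, and let $e$ be the coordinate advanced at $z$. Then $z_e=y_e$, since otherwise the next point would also be $\preceq y$. By $(\ast)$, $G(z)=g_e(z)\le g_e(y)\le G(y)$. ∎

In particular, the walk visits a minimizer of $G$. It also visits a minimizer of $\max\{G,F\}$ for any function $F$ that never decreases under advances, and it does so without evaluating $F$.

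**Lemma 4.** *Let $\rho_1\le\dots\le\rho_M$ and $\sigma_1\ge\dots\ge\sigma_M$, and put $\rho_0=\sigma_{M+1}=-\infty$. Then*
$$\max_{1\le m\le M}\min\{\rho_m,\sigma_m\}=\min_{1\le m\le M+1}\max\{\rho_{m-1},\sigma_m\}.$$

*Proof.* Each side is at most $\lambda$ exactly when the prefix $\{m:\rho_m\le\lambda\}$ and the suffix $\{m:\sigma_m\le\lambda\}$ together cover $\{1,\dots,M\}$. ∎

## 3. A formula for the optimum

In Sections 3–5, $c$ is a graph-metric. Let $P=(v_1,\dots,v_N)$ be a longest path of $T$, with ends $s=v_1$, $t=v_N$ and length $L$. Put $x_i=d(s,v_i)$ and $c_{ij}=c(v_i,v_j)$.

It is convenient to allow loops. Define $c_{ii}$ as the minimum of $c_{ik}+|x_i-x_k|$ over the neighbours $v_k$ of $v_i$ on $P$. By (1) and this definition, $|c_{i,j+1}-c_{ij}|\le x_{j+1}-x_j$ for all $i$ and all $j<N$. Hence:
$$c_{ij}+x_j\text{ is nondecreasing in }j,\quad c_{ij}-x_j\text{ is nonincreasing in }j,\quad\text{and likewise for }i.\tag{2}$$

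For a vertex $u$, let $u'$ be the nearest vertex of $P$, and put $x(u)=d(s,u')$ and $w(u)=d(u,u')$. Associate with $u$ the interval $[a(u),b(u)]$, where
$$a(u)=x(u)-w(u)=L-d(u,t),\qquad b(u)=x(u)+w(u)=d(s,u).$$
Since $P$ is a longest path, this interval lies in $[0,L]$. Moreover,
$$d(u,v_i)=w(u)+|x(u)-x_i|=\max\{x_i-a(u),\ b(u)-x_i\}.\tag{3}$$
If $x(u)\le x(v)$, then $d(u,v)\le b(v)-a(u)$, with equality when $x(u)<x(v)$.

For all $1\le i,j\le N$ define
$$\Phi(i,j)=\max_{u,v}\ \min\{\,b(v)-a(u),\ \ d(u,v_i)+c_{ij}+d(v_j,v)\,\}.\tag{4}$$
The maximum is over *all* ordered pairs of vertices of $T$, including those with $u=v$.

**Lemma 5.** *We have $\operatorname{diam}(T+v_iv_j)\le\Phi(i,j)\le L$ for all $i,j$, and $\min\Phi=D^*$.*

*Proof.* Any two vertices can be named $u,v$ so that $x(u)\le x(v)$. Both entries of the minimum in (4) then bound their distance in $T+v_iv_j$ from above. Also, $b(v)-a(u)\le L$ always. This proves the first assertion and gives $D^*\le\min\Phi\le L$. It remains to show $\min\Phi\le D^*$ when $D^*<L$.

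Let $pq$ be an optimal shortcut, of cost $\gamma$. A shortest $s$–$t$ path in $T+pq$ uses it, so we may name its ends so that $d(s,p)+\gamma+d(q,t)<L$. Thus $b(p)<a(q)$, and in particular $p'\ne q'$. Call an ordered pair $(u,v)$ *far* if $b(v)-a(u)>D^*$. We claim that every far pair satisfies
$$d(u,p)+\gamma+d(q,v)\le D^*.\tag{5}$$

Suppose first that $x(u)<x(v)$. The tree path from $u$ to $v$ is then longer than $D^*$. So is the route that uses the shortcut backwards, because the triangle inequality gives
$$d(u,q)+d(p,v)\ge\big(a(q)-a(u)\big)+\big(b(v)-b(p)\big)>b(v)-a(u).$$
Only the forward route remains, which proves (5) in this case.

No far pair has $x(u)\ge x(v)$. Otherwise $w(u)+w(v)>D^*$, so some vertex $z$ has $2w(z)>D^*$. Then $(s,z)$ and $(z,t)$ are far and $0<x(z)<L$, so (5) holds for both pairs. Adding these two inequalities gives the contradiction
$$2D^*\ge d(s,p)+d(p,z)+d(z,q)+d(q,t)\ge d(s,z)+d(z,t)=L+2w(z)>2D^*.$$
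This proves the claim.

To finish, it suffices to show that every far pair satisfies
$$d(u,p')+c(p',q')+d(q',v)\le D^*,\tag{6}$$
for then $\Phi(i,j)\le D^*$ with $v_i=p'$ and $v_j=q'$. If $u'=p'$, replace $u$ by $s$. The pair stays far, and $d(u,p')$ does not decrease, since $w(u)\le x(u)$. Likewise, if $v'=q'$, replace $v$ by $t$. Now $d(u,p)=d(u,p')+w(p)$ and $d(q,v)=w(q)+d(q',v)$. By (1), $c(p',q')\le w(p)+\gamma+w(q)$. So (6) follows from (5). ∎

It therefore suffices to minimize $\Phi$. If the minimizer found is a loop, then $D^*=L$ and every shortcut is optimal.

### Discarding intervals

By (3), a term of (4) depends only on the intervals of $u$ and $v$, and it does not decrease when either interval is enlarged. So we may discard an interval that is contained in another one.

Among the intervals centred at each $x_i$, keep a longest one. Scan these in order of $i$ with a stack: pop while the top is contained in the new interval, then push the new interval unless it is contained in the top. This takes $O(n)$ time. Consecutive survivors are not nested and have increasing centres. Hence the survivors $[a_k,b_k]$, $1\le k\le M$, satisfy
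$$0=a_1<\dots<a_M,\qquad b_1<\dots<b_M=L.$$

### The four terms

We now have
$$\Phi(i,j)=\max_{k,h}\min\big\{b_h-a_k,\ \max\{x_i-a_k,\,b_k-x_i\}+c_{ij}+\max\{x_j-a_h,\,b_h-x_j\}\big\}.$$
Pull the two inner maxima outside. With the choice $x_i-a_k$, the best $k$ is $1$. With the choice $b_h-x_j$, the best $h$ is $M$. Therefore $\Phi=\max\{U,S,E,C\}$, where
$$
\begin{aligned}
U(i,j)&=\min\{L,\ x_i+c_{ij}+L-x_j\},\\
S(i,j)&=\max_h\ \min\{b_h,\ x_i+c_{ij}+x_j-a_h\},\\
E(i,j)&=\max_k\ \min\{L-a_k,\ b_k-x_i+c_{ij}+L-x_j\},\\
C(i,j)&=\max_{k,h}\ \min\{b_h-a_k,\ K(i,j)+b_k-a_h\},
\end{aligned}
$$
and $K(i,j)=c_{ij}+x_j-x_i$. For $i<j$, $K(i,j)$ is the length of the cycle created by the shortcut.

## 4. Minimizing three of the four terms

Let $W=\max\{S,E,C\}$. A *rectangle* is a product of two subintervals of $\{1,\dots,N\}$.

**Lemma 6.** *The minimum $\mu$ of $W$ on a nonempty rectangle, and a pair attaining it, can be found in $O(n)$ time.*

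*Proof.* One walk lists $O(n)$ candidates, and another finds the best of them.

*Listing the candidates.* Put $b_0=-\infty$ and $a_{M+1}=+\infty$. Consider the box of points $(i,j,h,k)$ with $(i,j)$ in the rectangle and $1\le h,k\le M+1$, with the following directions and functions.

| coordinate | direction | function |
|---|---|---|
| $i$ | down | $x_i+c_{ij}+x_j-a_h$ |
| $h$ | down | $b_{h-1}$ |
| $j$ | up | $b_{k-1}-x_i+c_{ij}+L-x_j$ |
| $k$ | up | $L-a_k$ |

Condition $(\ast)$ holds, by (2) and the order of the intervals. Indeed, the first function does not decrease when $j$ goes up or $h$ goes down. The third does not decrease when $i$ goes down or $k$ goes up. The other two depend only on their own coordinates.

By Lemma 4, minimizing the larger of the first two functions over $h$ gives $S(i,j)$. Minimizing the larger of the last two over $k$ gives $E(i,j)$. So $\mu$ is the minimum of $\max\{G,C\}$ over the box. By (2), advances never decrease $K$, and hence never decrease $C$.

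Run the greedy walk, and let $z_1,\dots,z_r$ be the visited points, so $r=O(n)$. Let $K_m$ and $C_m$ be the values of $K$ and $C$ at $z_m$. Both sequences are nondecreasing. We store the $K_m$, but never compute the $C_m$. We also store the running minima
$$A_m=\min\{G(z_1),\dots,G(z_m)\},\qquad A_0=+\infty.$$
By Lemma 3, and then because $C_m$ is nondecreasing,
$$\mu=\min_{1\le m\le r}\max\{G(z_m),C_m\}=\min_{1\le m\le r}\max\{A_m,C_m\}.\tag{7}$$

*Finding the best candidate.* Apply Lemma 4 with $\rho_m=-A_m$ and $\sigma_m=-C_m$, and substitute the definition of $C_m$. This turns (7) into
$$\mu=\max\Big\{A_r,\ \max_{m,h,k}\ \min\{A_{m-1},\ b_h-a_k,\ K_m+b_k-a_h\}\Big\},$$
where $1\le m\le r$ and $1\le h,k\le M$. Computing the inner maximum amounts to minimizing the largest of the following three functions.

| coordinate | direction | function |
|---|---|---|
| $m$ | down | $-A_{m-1}$ |
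| $h$ | up | $a_k-b_h$ |
| $k$ | up | $a_h-b_k-K_m$ |

Condition $(\ast)$ holds again. The first function depends only on $m$. The second does not decrease when $k$ goes up. The third does not decrease when $h$ goes up or $m$ goes down. So a second greedy walk yields $\mu$.

Finally, take the first $m$ with $A_m\le\mu$. Then $G(z_m)=A_m\le\mu$. This $m$ is no later than an index attaining the last minimum in (7), so also $C_m\le\mu$. Hence the pair $(i,j)$ of $z_m$ attains $\mu$. Both walks take $O(n)$ steps, each in constant time. ∎

## 5. The remaining term

The term $U$ is the length of the best forward route from $s$ to $t$. We compare it with $W$ by looking at vertices that are farther from $v_i$ than $s$ is, or farther from $v_j$ than $t$ is. With $\max\emptyset=-\infty$, define
$$\alpha_i=\max\{L-a_k:\ b_k-x_i>x_i\},\qquad \beta_j=\max\{b_h:\ x_j-a_h>L-x_j\},$$
and put $B(i,j)=\max\{\alpha_i,\beta_j\}$.

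The sequence $\alpha_i$ is nonincreasing, and $\beta_j$ is nondecreasing. The value $\alpha_i$ comes from the first $k$ with $b_k>2x_i$, and $\beta_j$ comes from the last $h$ with $a_h<2x_j-L$. So two merges of sorted lists compute all these values in $O(n)$ time.

**Lemma 7.** *At every pair $(i,j)$:*

1. $\Phi\le\max\{U,B\}$;
2. $W\ge\min\{U,B\}$.

*Proof.* For part 1, consider $k,h$ with $b_h-a_k>B$. Then $L-a_k>\alpha_i$ and $b_h>\beta_j$. By the definitions of $\alpha_i$ and $\beta_j$,
$$\max\{x_i-a_k,\ b_k-x_i\}\le x_i,\qquad \max\{x_j-a_h,\ b_h-x_j\}\le L-x_j.$$
So the $(k,h)$ term of $\Phi$ is at most $U$. Every other term is at most $B$.

For part 2, if $k$ attains $\alpha_i$, then $b_k-x_i>x_i$, so the $k$th term of $E$ is at least $\min\{\alpha_i,U\}$. Thus $E\ge\min\{\alpha_i,U\}$, which also holds when $\alpha_i=-\infty$. In the same way, $S\ge\min\{\beta_j,U\}$. ∎

**Proof of Theorem 1.** After the linear-time preprocessing above, the algorithm has three steps.

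1. **Compute $\theta=\min_{i,j}\max\{U,B\}$ and a pair attaining it.** Run the greedy walk on $\{1,\dots,N\}^2$ in which $i$ goes up with function $\alpha_i$ and $j$ goes down with function $\beta_j$. Condition $(\ast)$ is trivial, and by (2) advances never decrease $U$. By Lemma 3, one of the $O(n)$ visited pairs attains $\theta$.

2. **Compute the minimum $\mu$ of $W$ on $Q=\{(i,j):B(i,j)\ge\theta\}$ and a pair attaining it.** The set $Q$ is the union of the two rectangles $\{\alpha_i\ge\theta\}$ and $\{\beta_j\ge\theta\}$. Apply Lemma 6 to each one that is nonempty. If $Q$ is empty, put $\mu=+\infty$.

3. **Return $\min\{\theta,\mu\}$,** together with the pair from step 1 if $\theta\le\mu$, and the pair from step 2 otherwise.

The time and space are $O(n)$.

On $Q$ we have $\Phi\ge W\ge\mu$. Outside $Q$ we have $B<\theta\le\max\{U,B\}$, so $\Phi\ge U\ge\theta$. Hence $\Phi\ge\min\{\theta,\mu\}$ everywhere.

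The returned pair attains this bound. If $\theta\le\mu$, it has $\Phi\le\theta$ by part 1 of Lemma 7. If $\mu<\theta$, it has $W=\mu<\theta\le B$. Part 2 then forces $U\le W$, so $\Phi=W=\mu$.

By Lemma 5, we have found $D^*$ and an optimal shortcut. ∎

## 6. Arbitrary costs

**Proof of Theorem 2.** Fix a vertex $p$. We find a best shortcut incident to $p$, and the resulting diameter, in $O(n)$ time and space. Repeating this for all $p$ and reusing the space proves the theorem.

For every vertex $v$, compute $d(v,p)$ and
$$f(v)=\min_{q\ne p}\big(c(p,q)+d(q,v)\big),$$
together with a minimizing $q$. This takes $O(n)$ time. Start with the label $c(p,v)$ at each $v\neq p$ and $+\infty$ at $p$. Then relax the tree edges, first from the leaves towards $p$ and then from $p$ towards the leaves.

Define new costs
$$c_p(u,v)=\min\{d(u,p)+f(v),\ d(v,p)+f(u)\}.$$
They are symmetric, nonnegative and available in constant time. They satisfy (1), because $f$ and $d(\cdot,p)$ are 1-Lipschitz with respect to $d$. Theorem 1 therefore gives an optimal shortcut $uv$ for $c_p$, with resulting diameter $D_p$.

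After swapping $u$ and $v$ if necessary, $c_p(u,v)=d(u,p)+c(p,q)+d(q,v)$ for the vertex $q$ stored at $v$. So $T+pq$, with the true cost, contains a $u$–$v$ walk of length $c_p(u,v)$. Hence $\operatorname{diam}(T+pq)\le D_p$.

Conversely, every $y\ne p$ satisfies $c_p(p,y)\le f(y)\le c(p,y)$. Hence $D_p\le\operatorname{diam}(T+py)$, again with the true cost. So $pq$ is a best shortcut incident to $p$, and it yields diameter $D_p$. ∎
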